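\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\newcommand\inv{^{-1}}
\newcommand\Vect{\operatorname{Vect}}
\newcommand\id{\operatorname{id}}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\FF{\mathbb F}
\newcommand\CTR{\mathcal Z}
\newcommand\hit{\triangleright}
\newcommand\ot{\otimes}

\begin{document}
\title[A braid relation and modular data]{A braid relation separates modular categories with the same modular data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mignard and Schauenburg showed that arbitrarily many inequivalent twisted Drinfeld doubles of a finite group can have the same modular data. We give an elementary proof, for the same family of examples. One formula for the double braiding yields both halves of the result: its trace leads to an explicit matching of the modular data, and a relation between two pure braids on three strands tells the categories apart.
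\end{abstract}
\maketitle

\section{Introduction}

The modular data of a modular category are two matrices indexed by its simple objects. The matrix $S$ lists the traces of the double braidings, and the diagonal matrix $T$ lists the twists. Two categories are said to have the same modular data if some bijection between their simple objects preserves both matrices.

For a long time no two inequivalent categories with the same modular data were known. Mignard and Schauenburg \cite{MS} found arbitrarily many. They proved that the $p$ twisted Drinfeld doubles of the nonabelian group of odd order $pq$, with $p<q$ prime, have pairwise inequivalent module categories but only three different modular data. Their proof of inequivalence translates the problem into categorical Morita equivalence, and then uses the classification of module categories over a pointed category and the description of its pointed duals. Their comparison of the modular data rests on the Galois symmetry of $S$ and on the Galois symmetry of $T$ established in \cite{DLN}.

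The same categories were later separated by topological invariants. For the group of order $55$ this was done with the Whitehead link \cite{BDGRTW}, with other knots and links \cite{DT}, and with mapping class groups \cite{WW}. The work closest to ours is that of Kulkarni, Mignard and Schauenburg \cite{KMS}. They derive a general formula for the invariant of the Borromean rings in a twisted double, and show that together with $T$ this invariant separates the categories for all $p$ and $q$. Delaney, Kim and Plavnik \cite{DKP} showed that the categories are related by zesting. Other families of examples are now known as well, among them centers of Haagerup--Izumi categories \cite{GSY} and twisted doubles of $\ZZ_p^3$ \cite{LT}; the latter are distinguished by reconstructing the pointed category from its center, or by a three-manifold invariant.

In this note we prove the theorem of \cite{MS}, for all $p$ and $q$, directly from the standard description of the Drinfeld center. We need no Morita theory or Galois symmetry, and we evaluate no link invariant beyond $S$ and $T$. The double braiding of two simple objects of dimension $q$ is a scalar times a linear substitution over $\FF_q$. Its trace is evident, and the modular data are matched by multiplying labels by a unit modulo $p^2$. For an object and its dual the substitution is a transvection. Whether two such transvections satisfy the braid relation is a question about $3\times3$ matrices, and the answer separates the categories.

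The idea of playing a three-strand invariant against the twist comes from \cite{BDGRTW,KMS}. It is also known that the cocycle changes braids only by scalars in these examples \cite{DKP}, and that the remaining permutations are those of Alexander quandle colorings (compare \cite{BDGRTW}); our transvections are specializations of the classical Gassner matrices \cite{Bir}. Labels in $\ZZ_{p^2}$ are familiar from twisted doubles of cyclic groups \cite[\S6.1]{CGR}. What is new here, as far as we know, is the test in Lemma~\ref{lem:braid} and the short proof that it gives.

\section{Preliminaries}

Categories and functors are $\CC$-linear; see \cite{EGNO} for generalities. Let $G$ be a finite group and $\omega$ a normalized three-cocycle on $G$. We write $|v|$ for the degree of a homogeneous vector. In the category $\Vect_G^\omega$ of finite-dimensional $G$-graded spaces, the associator $\Phi$ sends $v_1\ot(v_2\ot v_3)$ to $\omega(|v_1|,|v_2|,|v_3|)\,(v_1\ot v_2)\ot v_3$. (The opposite convention inverts $\omega$, which only permutes the categories studied below.)

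The center $\CTR(\Vect_G^\omega)$ is an integral modular category, equivalent to the module category of the twisted Drinfeld double. We use its standard description \cite{DPR,Maj}; see also \cite[\S2]{KMS}. An object is a $G$-graded space $V$ with linear operators $v\mapsto g\hit v$, for $g\in G$, such that
\[
 |g\hit v|=g|v|g\inv,\qquad 1\hit v=v,\qquad
 g\hit(h\hit v)=\alpha_{|v|}(g,h)\,gh\hit v,
\]
where
\begin{equation}\label{eq:alpha}
 \alpha_f(g,h)=\frac{\omega(g,h,f)\,\omega(ghfh\inv g\inv,g,h)}{\omega(g,hfh\inv,h)}.
\end{equation}
Morphisms are graded maps commuting with these operators. On underlying graded spaces, the tensor product and associator are those of $\Vect_G^\omega$. The braiding and the twist are
\[
 c(v\ot w)=(|v|\hit w)\ot v,\qquad \theta(v)=|v|\hit v .
\]
Categorical traces are ordinary traces. For simple $V$ and $W$, the entry $S_{V,W}$ is the trace of the double braiding $c^2$ on $V\ot W$, and $T_V$ is the scalar by which $\theta$ acts on $V$. The dimension of the vector space $V$ is also its Frobenius--Perron dimension, so monoidal equivalences preserve it.

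If $\omega=1$, then $\hit$ is a group action. The simple objects are then classified by a conjugacy class, which is the set of their degrees, and an irreducible representation of the centralizer of one element $g$ of that class, which is their component of degree $g$.

\section{Centers of pointed categories of rank $pq$}

Fix odd primes $p,q$ with $p\mid q-1$, and an element $n\in\FF_q^\times$ of order $p$. We realize the nonabelian group $G$ of order $pq$ as the group of affine maps $g\colon x\mapsto n^kx+b$ of $\FF_q$, and write $[g]=k\in\{0,\dots,p-1\}$. Let $N$ be the subgroup of translations. Put $\zeta=e^{2\pi i/p^2}$ and $\xi=\zeta^p$. As in \cite{MS}, let
\[
 \omega(f,g,h)=\zeta^{[h]([f]+[g]-[fg])}
\]
be the inflation of the standard three-cocycle on $G/N\cong\ZZ_p$, and set
\[
 \CTR_u=\CTR(\Vect_G^{\omega^u})\qquad(u\in\ZZ).
\]
Since $\omega^p=1$, the category $\CTR_u$ depends only on $u$ modulo $p$.

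The cocycle $\omega^u$ factors through $G/N$ and is symmetric in its first two arguments. Two of the factors in \eqref{eq:alpha} therefore cancel, leaving $\alpha_f(g,h)=\zeta^{u[f]([g]+[h]-[gh])}$. Abbreviate $[\,|v|\,]$ to $[v]$. Then the conditions on $\hit$ say exactly that $g\cdot v:=\zeta^{-u[g][v]}\,g\hit v$ is a group action that conjugates degrees. This identifies the objects and morphisms of $\CTR_u$ with those of $\CTR_0$, and in $\CTR_u$ we have
\begin{equation}\label{eq:c}
 c(v\ot w)=\zeta^{u[v][w]}\,(|v|\cdot w)\ot v,\qquad
 \theta(v)=\zeta^{u[v]^2}\,|v|\cdot v .
\end{equation}

For $0<k<p$, the elements $g$ with $[g]=k$ are the homotheties
\[
 h_{k,x}\colon y\mapsto x+n^k(y-x)\qquad(x\in\FF_q).
\]
As $gh_{k,x}g\inv=h_{k,g(x)}$, they form one conjugacy class, and the centralizer of $h_{k,x}$ is the stabilizer of $x$, a complement of $N$. The centralizer of a nontrivial translation is $N$. An irreducible representation of $G$ is either a character of $G/N$ or induced from a nontrivial character of $N$. Thus the simple objects of $\CTR_u$ are the following, where $j\in\ZZ_p$.
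\begin{itemize}
\item The lines $X_{0,j}$ of degree $1$, on which $g\cdot v=\xi^{j[g]}v$.
\item The $q$-dimensional objects $X_{k,j}$ for $0<k<p$, with basis $(e_x)_{x\in\FF_q}$, degrees $|e_x|=h_{k,x}$, and action $g\cdot e_x=\xi^{j[g]}e_{g(x)}$.
\item Objects of dimension $p$, always denoted $Y$ or $Y'$, whose degrees lie in $N$. Each is induced from a character of $N$, so it is a direct sum of $p$ homogeneous lines permuted regularly by $G/N$.
\end{itemize}

Let $k,k'\neq0$, and put $t=n^k$ and $t'=n^{k'}$. By \eqref{eq:c}, the braiding of $X_{k,j}$ with $X_{k',j'}$ sends $e_x\ot e_y$ to $\zeta^{ukk'+pj'k}\,e_{x+t(y-x)}\ot e_x$. Braiding once more, we obtain
\begin{equation}\label{eq:double}
\begin{gathered}
 c^2(e_x\ot e_y)=\mu\; e_{x+t(1-t')(y-x)}\ot e_{x+t(y-x)},\\
 \text{where}\quad\mu=\zeta^{2ukk'+p(jk'+j'k)} .
\end{gathered}
\end{equation}

Any object $X$ of a braided fusion category gives rise to two automorphisms of $(X\ot X^*)\ot X$, namely
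\[
 A=c^2\ot\id_X,\qquad B=\Phi\,(\id_X\ot c^2)\,\Phi\inv .
\]

\begin{Lem}\label{lem:braid}
Let $X=X_{k,j}\in\CTR_u$ with $k\ne0$, and let $t=n^k$.
\begin{enumerate}
\item $A^{pq}=\xi^{-2uk^2}\id$.
\item For $m\in\ZZ$, the automorphisms $A^mBA^m$ and $BA^mB$ are proportional if and only if $m(2-t-t\inv)=1$ in $\FF_q$.
\end{enumerate}
\end{Lem}
\begin{proof}
The dual $X^*$ is simple and its degrees are the inverses of those of $X$, so we may take $X^*=X_{p-k,j'}$ for some $j'$. The associator in the definition of $B$ is a scalar on the underlying vector space, because $[v]$ is constant on each factor. Hence it cancels.

For $t'=t\inv$, formula \eqref{eq:double} shifts both indices by $(t-1)(y-x)$. So $A$ and $B$ are $\mu$ times the permutations of the basis vectors $(e_x\ot e_y)\ot e_z$ given by the linear maps $1+P$ and $1+Q$ of $\FF_q^3$, where
\begin{align*}
 P(x,y,z)&=(t-1)(y-x)\,(1,1,0),\\
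 Q(x,y,z)&=(t\inv-1)(z-y)\,(0,1,1).
\end{align*}
Clearly $P^2=Q^2=0$, so $(1+P)^m=1+mP$. In particular $A^q=\mu^q\id$. Since $\mu^p=\xi^{-2uk^2}$ and $q\equiv1\pmod p$, this proves (1).

Put $\tau=(t-1)(t\inv-1)=2-t-t\inv$. From
\[
 P(0,1,1)=(t-1)(1,1,0),\qquad Q(1,1,0)=-(t\inv-1)(0,1,1)
\]
we get $PQP=-\tau P$ and $QPQ=-\tau Q$. Therefore
\begin{multline*}
 (1+mP)(1+Q)(1+mP)-(1+Q)(1+mP)(1+Q)\\
 =mP-Q+m^2PQP-mQPQ=(1-m\tau)(mP-Q).
\end{multline*}
Here $mP\neq Q$, because $P$ kills $(1,1,0)$ and $Q$ does not. Two permutation matrices are proportional only if they are equal, and (2) follows.
\end{proof}

\begin{Prop}\label{prop:inequivalent}
If $\CTR_u$ and $\CTR_{u'}$ are equivalent as braided monoidal categories, then $u\equiv u'\pmod p$.
\end{Prop}
\begin{proof}
Let $F\colon\CTR_u\to\CTR_{u'}$ be a braided equivalence, and let $X=X_{1,0}$. Then $F(X)$ is simple of dimension $q$, so $F(X)\cong X_{k,j}$ with $k\ne0$. Since $F$ preserves tensor products, duals and braidings, it induces an isomorphism of endomorphism algebras that carries the operators $A,B$ of $X$ to those of $X_{k,j}$.

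As $2-n-n\inv=-(n-1)^2/n\neq0$, there is an integer $m$ with $m(2-n-n\inv)=1$ in $\FF_q$. By part (2) of the lemma, $A^mBA^m$ and $BA^mB$ are proportional for $X$. They are then proportional for $X_{k,j}$, and part (2) gives $n^k+n^{-k}=n+n\inv$. Hence $n^k=n^{\pm1}$, that is, $k\equiv\pm1\pmod p$. Now part (1) gives $\xi^{-2u}=\xi^{-2u'k^2}=\xi^{-2u'}$, and $p$ is odd.
\end{proof}

\section{Coincidence of modular data}

We now read off the modular data from the same formulas.

\begin{Prop}\label{prop:data}
The categories $\CTR_u$ and $\CTR_{u'}$ have the same modular data if and only if $u'\equiv a^2u\pmod p$ for some integer $a$ prime to $p$.
\end{Prop}
\begin{proof}
By \eqref{eq:c}, the entries $T_Y$ and $S_{Y,Y'}$ do not depend on $u$. The remaining entries are
\begin{gather*}
 T_{X_{k,j}}=\zeta^{uk^2+pjk},\qquad
 S_{X_{k,j},Y}=\begin{cases}p&\text{if }k=0,\\0&\text{otherwise,}\end{cases}\\
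 S_{X_{k,j},X_{k',j'}}=\zeta^{2ukk'+p(jk'+j'k)}\cdot
 \begin{cases}1&\text{if }k=k'=0,\\q&\text{otherwise.}\end{cases}
\end{gather*}
Indeed, the twist is immediate from \eqref{eq:c}. The double braiding of $X_{0,j}$ with any object sends $v\ot w$ to $\xi^{j[w]}v\ot w$, which gives all the entries of $S$ involving some $X_{0,j}$. For $k\ne0$, the double braiding on $X_{k,j}\ot Y$ moves the second factor from each of the $p$ lines of $Y$ to a different one, so its trace is zero. Finally, for $k,k'\neq0$ the permutation in \eqref{eq:double} fixes exactly the $q$ pairs with $x=y$.

Suppose $u'\equiv a^2u\pmod p$. If $p\mid u$, the two categories are equal, so let $p\nmid u$. Write each $s\in\ZZ_{p^2}$ as $s=k+pl$ with $0\le k<p$ and $l\in\ZZ_p$, and put $X_s:=X_{k,2ul}$ in $\CTR_u$. As $2u$ is invertible modulo $p$, this lists each $X_{k,j}$ once. Modulo $p^2$ we have $uss'=ukk'+pu(lk'+l'k)$, so the formulas above become
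\begin{gather*}
 T_{X_s}=\zeta^{us^2},\qquad
 S_{X_s,Y}=\begin{cases}p&\text{if }p\mid s,\\0&\text{otherwise,}\end{cases}\\
 S_{X_s,X_{s'}}=\zeta^{2uss'}\cdot
 \begin{cases}1&\text{if }p\mid s\text{ and }p\mid s',\\q&\text{otherwise.}\end{cases}
\end{gather*}
Label the simple objects of $\CTR_{u'}=\CTR_{a^2u}$ in the same way, using the integer $a^2u$ in place of $u$. The bijection $X_s\mapsto X_{as}$, $Y\mapsto Y$ then carries the modular data of $\CTR_{a^2u}$ to those of $\CTR_u$.

For the converse, note that $T_Y^q=1$ because $N$ has order $q$. The eigenvalues of $T^{pq}$ are therefore the numbers $\xi^{uk^2}$ with $0\le k<p$. This set determines whether $u$ is zero, a nonzero square, or a nonsquare modulo $p$.
\end{proof}

Together, the two propositions give the theorem of Mignard and Schauenburg.

\begin{Thm}
The $p$ modular categories $\CTR_0,\dots,\CTR_{p-1}$ are pairwise inequivalent as braided monoidal categories. They have exactly three different modular data, two of which are each shared by $(p-1)/2$ of them.

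In particular, arbitrarily many pairwise inequivalent integral modular categories, all of them module categories of twisted Drinfeld doubles of one finite group, can have the same modular data.
\end{Thm}
\begin{proof}
The first paragraph is Propositions~\ref{prop:inequivalent} and~\ref{prop:data}. For the second, let $p$ be any odd prime and $q$ a prime factor of $2^p-1$. Then $2$ has order $p$ modulo $q$, so $p\mid q-1$.
\end{proof}

\section{Further counterexamples}

The same test also recovers the examples of \cite[\S5]{MS} that are not related by Galois twists, that is, by applying a field automorphism to the structure constants. Let $q\ne r$ be primes congruent to $1$ modulo $p$. Write $\CTR_u^q$ and $\CTR_v^r$ for the categories above formed with $q$ and with $r$. Their Deligne product $\CTR_{u,v}=\CTR_u^q\boxtimes\CTR_v^r$ is the center associated with the product of the two groups and the product of the two cocycles.

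\begin{Cor}
The $p^2$ categories $\CTR_{u,v}$ with $u,v\in\ZZ_p$ are pairwise braided inequivalent. The $(p-1)/2$ categories $\CTR_{1,v}$ with $v$ a nonzero square have the same modular data, and none is equivalent to a Galois twist of another.
\end{Cor}
\begin{proof}
The simple objects of dimension $q$ in $\CTR_{u,v}$ are the $X_{k,j}\boxtimes X_{0,j'}$ with $k\ne0$. The line $X_{0,j'}$ braids trivially with its dual, so the operators $A$ and $B$ of such an object are those of $X_{k,j}$. The proof of Proposition~\ref{prop:inequivalent} thus shows that the braided category determines $u$, and by symmetry $v$.

The modular data of a Deligne product are the Kronecker products of those of its factors, so Proposition~\ref{prop:data} gives the assertion on modular data. Twisting by an automorphism that sends $\xi$ to $\xi^a$ raises the cocycle to the power $a$, and so turns $\CTR_{1,v}$ into $\CTR_{a,av}$. This is equivalent to $\CTR_{1,v'}$ only if $a=1$ and $v=v'$ in $\ZZ_p$.
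\end{proof}

\end{document}
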